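# Exact scaling law for the resistance and bandwidth of Fibonacci superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact distribution of the Landauer resistance of weakly modulated Fibonacci superlattices in a two-band model. Let $I$ be the trace-map invariant and $N$ the number of cells. When $I\to0$ and $N\to\infty$ with $t=(4/\pi^2)\sqrt I\,\ln N$ fixed, the transfer matrix at a randomly chosen energy has a universal limit law, given by a killed Lévy process with exponent $(\pi u/2)\coth(\pi u/2)$. Closed expressions follow for the resistance, the mean transmission, the distribution of the Lyapunov coefficient and the equivalent bandwidth. At fixed modulation, we prove that the bandwidth near an energy at which the two cells commute decays as an explicit constant times $1/\ln N$, so that the usual power law can fail. The results are applied to InAs/GaSb superlattices.

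## I. Introduction

Fibonacci superlattices (FSL) have served as the standard example of quasiperiodic order ever since the trace map was introduced [1] and the first samples were grown [2]. Domínguez-Adame, Maciá, Méndez, Roy and Khan [3] treated narrow-gap FSL in a two-band model. For InAs/GaSb with two nearly equal well widths, they found numerically a self-similar spectrum, an equivalent bandwidth falling as a power of the number of barriers, and a Landauer resistance higher overall than that of the periodic lattice. They proposed that such features are universal.

Much of the spectral picture has been proved for one-band models. The tight-binding spectrum is singular continuous and has zero measure [4], and its fractal exponents have dynamical descriptions at every coupling [5]. At weak coupling, one minus its dimension is of the order of the coupling [6]. In continuum models the local dimension is a function of the energy-dependent invariant $I$ [7]. It equals one where $I$ vanishes, at the so-called pseudo bands [8,9].

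Less is known about transport. On the spectrum the resistance is bounded by a power of the length [10,11], and it has been computed exactly at special energies [12]. First-order perturbation theory gives gaps inversely proportional to their labels [13]. Formally summing these gaps already yields the constant $4/\pi^2$ that appears below, and we claim no novelty for its value. Perturbation theory ceases to be controlled, however, when $\sqrt I\ln N$ is of order one. For weakly disordered wires the resistance distribution is known throughout the corresponding crossover [14]. To our knowledge, no such law has been obtained for any Fibonacci model.

The purpose of this work is to derive that law. Theorem 1 gives the limit distribution of the whole transfer matrix. It depends on the materials only through one parameter and a change of basis, which makes the universality proposed in Ref. [3] a precise statement. Theorem 2 shows that the power law for the bandwidth is not universal. Our method is to generate the random energy as the exit point of a Brownian path in the complex energy plane. The Lévy process then arises in the way the Cauchy process arises from planar Brownian motion in Spitzer's construction [15].

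## II. The Model

Let $E_c(x)$ and $E_v(x)$ be the band edges. In terms of $f_1=f_c$ and $f_2=-if_v$, the two-band equation of Ref. [3] for the envelope functions reads

$$\hbar v f_1'=-(E-E_v)f_2,\qquad \hbar v f_2'=(E-E_c)f_1 .\tag{1}$$

A cell is a finite interval carrying bounded band edges. We take two cells, with transfer matrices $M_0(E),M_1(E)\in SL(2,\mathbb R)$, and put

$$M_{n+1}=M_{n-1}M_n,\qquad x_n=\tfrac12\operatorname{Tr}M_n .$$

The FSL of order $l$ has matrix $M_l$ and $N=F_l$ cells, where $F_{-1}=0$ and $F_0=F_1=1$. We write $\varphi$ for the golden mean. The commutator and the invariant [1] are

$$K=M_0M_1M_0^{-1}M_1^{-1},\qquad I=\tfrac14(\operatorname{Tr}K-2)=x_{n+1}^2+x_n^2+x_{n-1}^2-2x_{n+1}x_nx_{n-1}-1 .\tag{2}$$

The equivalent bandwidth $S_l(W)$ in an energy window $W$ is the measure of $\{E\in W:|x_l(E)|\le1\}$.

Transfer matrices act on $\zeta=f_1/f_2$ as isometries of the hyperbolic upper half-plane. Propagation in the leads is a rotation about some point $o$ of this plane. The Landauer resistance, transmission and Lyapunov coefficient are

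$$\rho=\sinh^2\!\big[\tfrac12\operatorname{dist}(o,M_lo)\big],\qquad \tau=\frac1{1+\rho},\qquad \Gamma=-\frac{\ln\tau}{2N}.\tag{3}$$

We use three standard facts of Floquet theory, for complex energies $z$ with $\operatorname{Im}z>0$.

**(F1)** One has $x_n(z)=\cos\Theta_n(z)$, where $\Theta_n$ maps the upper half-plane conformally onto a *comb*: the upper half-plane minus vertical slits standing on $\pi\mathbb Z$ [16]. The map is continuous up to the real axis. Bands go to the real axis, and each gap runs up one side of a slit and down the other.

**(F2)** For real $E$, $\theta_n=\operatorname{Re}\Theta_n(E)$ is the rotation number of $M_n$, that is, the mean angle gained by $(f_1,f_2)$ per period. It is nondecreasing in $E$. Rotation numbers are continuous and conjugation invariant on the universal cover of $SL(2,\mathbb R)$.

**(F3)** The matrix $M_n(z)^{-1}$ maps the closed upper half-plane into itself. It has an attracting fixed point $\zeta_n^+$ in the upper half-plane, with multiplier of modulus $e^{-2\operatorname{Im}\Theta_n}$, and a repelling one $\zeta_n^-$ in the lower half-plane. Both are analytic in $z$ and continuous, on the Riemann sphere, up to the real axis.

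We put $w=\Theta_l/N$, and write $w(E)=k(E)+i\gamma(E)$ for real $E$. Along the imaginary axis $w(z)/z$ tends to the mean cell length divided by $\hbar v$. The Herglotz representation therefore gives $\operatorname{Im}w(z)\ge c\operatorname{Im}z$.

The slits of the comb of $w$ stand on the *feet* $k^\circ=\pi j/N$. The *label* $m$ of a foot is defined by $j\equiv mF_{l-1}\pmod N$ and $-N/2<m\le N/2$. Since $F_{l-1}/N$ has bounded partial quotients, distinct feet with $|m|\le Q$ are at least $c/Q$ apart. The identity $F_nF_{l-1}-F_{n-1}F_l=(-1)^nF_{l-n-1}$ gives

$$F_nk^\circ\equiv(-1)^n\pi mF_{l-n-1}/N \pmod\pi .\tag{4}$$

Throughout, real energies and band edges stay bounded, and cell lengths stay between positive constants. The letters $c$ and $C$ denote positive constants. Limits are taken along arbitrary sequences of data, so the $o(1)$ estimates are uniform.

## III. Scaling Laws

### A. Results

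Let $X_t$ be the symmetric Lévy process with $X_0=0$ and jump density $1/(2\sinh^2x)$, killed at unit rate:

$$\mathbb E\big[e^{iuX_t};\ \text{alive}\big]=e^{-t\Psi(u)},\qquad \Psi(u)=1+\int_{-\infty}^{\infty}\frac{1-\cos ux}{2\sinh^2x}\,dx=\frac{\pi u}{2}\coth\frac{\pi u}{2}.\tag{5}$$

Let $U$ be an independent angle, uniform on $[0,2\pi)$.

By *weak modulation* we mean the following situation. As $\delta\downarrow0$, both cells tend to a common cell with matrix $M$, the lengths converging and the band edges converging in $L^1$. The window $W$ is a compact interval on which $\operatorname{Tr}M=2\cos\vartheta$ lies in $(-2,2)$. Uniformly near $W$, we have $K=1+\delta\,\Xi(E)+o(\delta)$, with $\Xi$ continuous and $\det\Xi<0$.

**Theorem 1.** *Assume weak modulation, let $\delta\ln N$ tend to a finite positive limit, and put*

$$t(E)=\lim\frac4{\pi^2}\sqrt{I(E)}\,\ln N .$$

*For each $E\in W$ there is a real unimodular basis in which $\Xi(E)$ is diagonal and $M(E)$ is a rotation. If $E$ is uniform in $W$, then $(E,M_l(E))$ converges in distribution. Given $E$, the limit matrix is infinite if $X$ has been killed by time $t=t(E)$. Otherwise it is, in that basis,*

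$$\begin{pmatrix}\cos U&-e^{X_t}\sin U\\ e^{-X_t}\sin U&\cos U\end{pmatrix}.\tag{6}$$

*Moreover, for $0<s<1$ and leads that propagate on $W$,*

$$S_l(W)\to\int_We^{-t(E)}dE,\qquad \big|\{E\in W:\Gamma\le N^{-s}\}\big|\to\int_We^{-s\,t(E)}dE .\tag{7}$$

**Theorem 2.** *Fix the two cells. Suppose that $M_0(E_*)$ and $M_1(E_*)$ commute, that $|x_1(E_*)|<1$, and that $I(E)\sim c_*^2(E-E_*)^2$ with $c_*>0$. Then, for every sufficiently small interval $W$ centred at $E_*$,*

$$\lim_{l\to\infty}S_l(W)\ln N=\frac{\pi^2}{2c_*}.\tag{8}$$

### B. Conserved axis and Bloch phases

The conservation of the commutator is well known [17]. We need the following consequence.

**Lemma 1.** *Let $E$ be real and $I>0$. In a unimodular eigenbasis of $K$,*

$$M_n=\begin{pmatrix}x_n(1+e_n)&b_n\\ c_n&x_n(1-e_n)\end{pmatrix},\qquad e_n^2=\frac I{1+I},\qquad b_nc_n=\frac{x_n^2}{1+I}-1 .$$

*If $c_n\neq0$, the fixed points are $\big(x_ne_n\pm\sqrt{x_n^2-1}\big)/c_n$.*

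*Proof.* The recursion shows that $M_{n-1}M_nM_{n-1}^{-1}M_n^{-1}$ is inverted at each step. Hence, for every $n\ge0$, one of $K^{\pm1}M_n$ is conjugate to $M_n$. Equating the traces fixes the diagonal entries, and the rest follows from $\det M_n=1$. ∎

Thus in a band the fixed points lie within an angle $O(\sqrt I/|\sin\theta_n|)$ of the imaginary axis, whatever the value of $n$.

**Lemma 2.** *Let $|x_0|,|x_1|\le2$, $0<I\to0$ and $l\to\infty$. Then*

$$k=\theta_1/\varphi+\theta_0/\varphi^2+o(1),\qquad |\theta_n-F_nk|\le C\varphi^{-n}+o(1)\quad(0\le n\le l).$$

*Proof.* Put $d_n=\theta_{n+1}-\theta_n-\theta_{n-1}$. We first show that $\sup_n|d_n|\to0$.

Suppose that $x_{n-1}$ and $x_n$ are bounded. Then so is $x_{n+1}$, by (2). Lemma 1 now bounds $b_nc_n$, $b_{n-1}c_{n-1}$ and $b_nc_{n-1}+b_{n-1}c_n$. The two terms of the last sum have a bounded product, so each is bounded. A diagonal conjugation therefore makes $M_{n-1}$ and $M_n$ bounded.

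Any limit pair has commutator of trace 2, and hence a common eigenvector. If the eigenvector is real, the two matrices fix a common direction. Otherwise they are rotations in a common basis. Rotation numbers add in both cases, so $d_n\to0$.

Let $j\ge2$ be the first index with $|x_j|>2$, if there is one. The argument above covers all $n\le j+1$. Take a limit of the pair $M_{j-2},M_{j-1}$. The common eigenvector is real, because the limit of $M_j$ is hyperbolic. The logarithms $\ell_n$ of the moduli of its eigenvalues satisfy

$$\ell_j=\ell_{j-1}+\ell_{j-2}\neq0,\qquad |\ell_j|\ge|\ell_{j-1}|,\ |\ell_{j-2}| .$$

So $\ell_j\ell_{j-1}\ge0$, and $\ell_j$ and $\ell_{j+1}$ are nonzero with the same sign. The limits of $M_j$ and $M_{j+1}$ therefore map a common closed arc of directions into its interior, and the same holds before the limit. Rotation numbers then add on all products of these two matrices, so $d_n=0$ for $n>j$.

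The first assertion now follows from $\theta_l=F_{l-1}\theta_1+F_{l-2}\theta_0+\sum_{n=1}^{l-1}F_{l-1-n}d_n$. For the second, put $u_n=\theta_n-F_nk$ and $v_n=u_{n+1}-\varphi u_n$. Then

$$v_n=-v_{n-1}/\varphi+d_n,\qquad u_n=(u_{n+1}-v_n)/\varphi .$$

Solve the first equation forward from $v_0=O(1)$, and the second backward from $u_l=0$. ∎

### C. Height of the slits

**Lemma 3.** *On an interval $J$ let $|x_0|,|x_1|\le2$ and $0<\epsilon_-\le\sqrt I\le\epsilon_+$, with $\epsilon_+\le C\epsilon_-\to0$. Let $k^\circ$ be a foot whose label satisfies $|m|\to\infty$.*

*(a) If $E\in J$ and $k(E)=k^\circ$, then $\gamma(E)\le C\epsilon_+/|m|$.*

*(b) If $|m|/N\to0$, the constant in (a) can be replaced by $1/\pi+o(1)$.*

*(c) If in addition $k^\circ\pm\epsilon_+/|m|\in k(J)$, the slit at $k^\circ$ has height at least $(1-o(1))\,\epsilon_-/(\pi|m|)$.*

*Proof.* Choose $n\le l-1$ with $\frac14<|m|F_{l-n-1}/N\le\frac12$. Then $n\to\infty$ and $F_n=O(|m|)$. The matrix $M_l$ is a product of $q=F_{l-n}\le N/|m|$ factors $A=M_{n+1}$ and $B=M_n$. A fraction $\omega=F_{l-n-2}/q$ of the factors are $B$. Put $\lambda_0=(-1)^{n+1}\pi mq/N$.

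Consider energies in $J$ with $|k-k^\circ|\le\epsilon_+/|m|$. By (4) and Lemma 2, we can subtract fixed multiples of $\pi$ from the rotation numbers of $A$ and $B$ so that they become

$$\theta_A=\lambda_0\omega+o(1),\qquad \theta_B=\lambda_0(\omega-1)+o(1).$$

This changes the matrices only by signs. Over the $q$ factors, the subtracted multiples add up to exactly $Nk^\circ$.

Since $\pi/4<|\lambda_0(1-\omega)|\le\pi/2$, the matrix $B$ is a rotation in a suitable basis. Writing vectors as complex numbers $\psi$, we have $B\psi=e^{i\theta_B}\psi$ and $A\psi=\alpha\psi+\varrho\bar\psi$, with $|\alpha|^2-|\varrho|^2=1$. Direct calculation gives

$$I=|\varrho|^2\sin^2\theta_B .\tag{9}$$

Hence $\|A\|\le1+C\epsilon_+$ and $N\gamma\le C\epsilon_+q$, which proves (a).

Now let $|m|/N\to0$, so that $\omega\to\varphi^{-2}$. Then $\sin\theta_A$ stays away from zero, and $\alpha=e^{i\theta_A}+O(\epsilon_+^2)$. Define $\lambda$ and $\nu$ by $\theta_A=\lambda\omega+\nu$ and $\theta_B=\lambda(\omega-1)+\nu$.

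The periodically repeated word codes the circle rotation by $\omega$ [18]. That is, there are $\xi_j\in[0,1)$ such that the $j$th letter is $A$ and $\xi_{j+1}=\xi_j+\omega$ when $\xi_j<1-\omega$, while the letter is $B$ and $\xi_{j+1}=\xi_j+\omega-1$ otherwise. The substitution $\psi_j=e^{i\lambda\xi_j}\chi_j$ gives

$$\chi_{j+1}=e^{i\nu}\Big(\chi_j+\mathbf 1_{\xi_j<1-\omega}\,\varrho\,e^{-i\theta_A-2i\lambda\xi_j}\,\bar\chi_j\Big)+O(\epsilon_+^2|\chi_j|).$$

This system has growth rate $N\gamma/q$ and rotation number $N(k-k^\circ)/q=O(\epsilon_+)$ per step. The latter also equals $\nu+O(\epsilon_+)$, so $\nu=O(\epsilon_+)$.

Because the limit of $\omega$ is irrational, the $\xi_j$ equidistribute on long runs, uniformly in the starting point. Divide a block of $\lfloor1/\epsilon_+\rfloor$ steps into runs of large fixed length and expand each run to first order. The product over the block then differs by $o(1)$ from the flow of

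$$\dot\chi=i\nu\chi+g\bar\chi,\qquad |g|=|\varrho|\,\frac{|\sin\lambda(1-\omega)|}{|\lambda|}=(1+o(1))\frac{\sqrt I}{|\lambda_0|}.$$

Products of matrices that are all within $o(1)$ of one matrix have, up to $o(1)$, its growth rate and rotation number. If that matrix is hyperbolic, an invariant arc shows that the rotation numbers agree exactly. Hence

$$\frac{N\gamma}q=\sqrt{(|g|^2-\nu^2)_+}+o(\epsilon_+),\qquad \frac{N(k-k^\circ)}q=\operatorname{sgn}(\nu)\sqrt{(\nu^2-|g|^2)_+}+o(\epsilon_+).$$

The first formula gives (b). In case (c), the second shows that the continuous function $\nu(E)$ has opposite signs at $k=k^\circ\pm\epsilon_+/|m|$. Where it vanishes the averaged flow is hyperbolic, so $k=k^\circ$ exactly, and $\gamma=(1+o(1))\sqrt I/(\pi|m|)$. ∎

### D. Brownian motion in a model comb

Let $h\to0$, $1/N\le y'<y\le1$ and $h\ln(y/y')\to D\in[0,1]$. The *model comb* has a slit of height $h/|m|$ on every foot with $0<|m|\le1/y'$. Brownian paths run, ignoring the slits, until they reach the real axis. A point at height $y$ is *clear* if its abscissa is at least $h^{-1/4}y$ away from all feet with $|m|\le\sqrt h/y$.

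**Lemma 4.** *(a) From any point of height at most $y$, the probability of touching the model comb is at most $CD+o(1)$, once one slit depending on the point is removed. From a clear point no slit need be removed.*

*(b) From a clear point, the probability of touching the model comb before descending to height $y'$ is $4D/\pi+O(D^2)+o(1)$. This remains true if only the slits with $h^{-2}/y<|m|\le h^2/y'$ are kept.*

*(c) If $y\le\sqrt h$, a path started at height at least $y/h$ first reaches height $y$ at a clear point with probability $1-o(1)$.*

*Proof.* Let the path start at $w=x+iv$. It travels a horizontal distance $d$ with probability at most $2v/d$. It touches a slit with foot $k^\circ$ and height $H$ with probability at most $Hv/|w-k^\circ|^2$, because this positive harmonic function is at least 1 on the slit.

The feet in an *octave* $Q<|m|\le2Q$ are $c/Q$ apart. The expected number of its slits that are touched is therefore at most

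$$Ch\,[1+1/(Qv)].\tag{10}$$

The term $1/(Qv)$ can be dropped if we omit the foot, if any, lying closer than $c/(2Q)$ to $x$.

(a) Among the slits with $|m|\le\sqrt h/v$, remove the nearest. The others lie at distance at least $cv/\sqrt h$, and are reached with total probability $O(\sqrt h)$. From a clear point, this whole family is reached with probability $O(h^{1/4})$. Summing (10) over the remaining octaves gives $CD+o(1)$.

(b) The same estimates show that the labels outside the stated range contribute $o(1)$. Regard the line at height $y'$ as the boundary. A retained slit protrudes by $H=(1+o(1))h/|m|\ll y$. The map $\sqrt{(w-k^\circ-iy')^2+H^2}$ opens it onto a segment of length $2H$. So it is touched with probability $(1+o(1))\,2H\mathcal P(k^\circ)$, where $\mathcal P$ is the Poisson kernel of the starting point.

The sum of $\mathcal P$ over the feet with label $m$ is a function of $mF_{l-1}/N \bmod 1$, with mean $1/\pi$ and variation $O(1/y)$. By the Denjoy–Koksma inequality, its sum over $F_j\asymp1/(hy)$ consecutive labels is $(1+O(h))F_j/\pi$. On such a run $1/|m|$ is constant up to a factor $1+O(h)$. The number $\mathcal N$ of slits touched thus satisfies

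$$\mathbb E\mathcal N=(1+o(1))\sum_m\frac{2h}{\pi|m|}+o(1)=\frac{4D}\pi+o(1).$$

Restart the path on the first slit touched, with label $m$. Its height is then at most $h/|m|$. In each octave, the feet at distance at least $c/(2Q)$ contribute at most $Ch$ further slits on average. A closer foot can occur only if $2Q<|m|$. It then lies at distance at least $c/|m|$, and is reached with probability at most $Ch$. Hence

$$\mathbb P(\mathcal N\ge1)\le\mathbb E\mathcal N\le\mathbb P(\mathcal N\ge1)\,[1+CD+o(1)],$$

which proves (b).

(c) The abscissa has a Cauchy law of width at least $y/(2h)$. The excluded intervals have length $2h^{-1/4}y$ and centres at least $cy/\sqrt h$ apart, so their total probability is $O(h^{1/4})$. ∎

### E. Equivalent bandwidth

We first work near a single energy $E_0$. Let $\epsilon\to0$ and $(4/\pi^2)\epsilon\ln N\to t\in(0,\infty)$. Let $J=[E_0-r,E_0+r]$, and let $\eta$ satisfy $\epsilon^2\le\eta=o(r)$. We assume:

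**(H1)** On $J$, $|x_0|,|x_1|\le2$ and $\sqrt I=(1+o(1))\epsilon$.

**(H2)** The least value $\mu$ of $|m|$ among the feet in $k(J)$ satisfies $\mu\to\infty$ and $\epsilon/(\mu\eta)\to0$.

Run a Brownian path $z$ from $E_0+i\eta$ until the time $T$ at which it reaches the real axis. The exit point $\mathsf E$ has the Cauchy law of centre $E_0$ and width $\eta$, so $\mathbb P(\mathsf E\notin J)=o(1)$.

**Lemma 5.** *Under (H1) and (H2), $\mathbb P(\gamma(\mathsf E)=0)\to e^{-t}$, and $\mathbb P(\gamma(\mathsf E)\le N^{-s})\to e^{-st}$ for $0<s<1$.*

*Proof.* By conformal invariance [19], $w(z)$ is a time-changed Brownian path. It starts at height at least $c\eta$ and ends on the boundary of the comb. If it ends on a slit, we say that it *dies*. In that case we continue it independently down to the real axis. In both cases we call the real point reached $\tilde k$.

Fix a large integer $p$, and put $\Delta=t/p$ and $y_i=N^{-i/p}$. From here on, $o(1)$ refers to fixed $p$, and $C$ does not depend on $p$. Let $A_i$ be the event that $\operatorname{Im}w$ reaches $y_i$ before time $T$. Let $T_i$ be the first time it does so, with $T_i=T$ off $A_i$, and let $\mathcal F_i$ be the past at $T_i$. We claim that

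$$\mathbb E\big[\,|\mathbb P(A_{i+1}^c\mid\mathcal F_i)-\Delta|\,;A_i\big]\le C\Delta^2+o(1)\qquad(1\le i\le p-2),\tag{11}$$

$$\mathbb P(A_1^c)+\mathbb P(A_{p-1},\ \text{the path dies})\le C\Delta+o(1).\tag{12}$$

Apply Lemma 4 with $y=y_i$, $y'=y_{i+1}$ and $h=(1\pm o(1))\epsilon/\pi$, so that $4D/\pi=\Delta$. By part (c), the point reached at height $y_i$ is clear with probability $1-o(1)$. By Lemma 3(a,b), a death above height $y_{i+1}$ with $\mathsf E\in J$ occurs on the larger model comb. This gives the upper bound in (11).

For the lower bound, note that the abscissa at height $y_i$ has density at most $C/\eta$. So it is farther than $y_i/\epsilon$ from both ends of $k(J)$, except with probability $o(1)$. From there the path stays farther than $y_i$ from both ends with probability $1-O(\epsilon)$. When $\mathsf E\in J$, it must then lie above $k(J)$. In that region, Lemma 3(c) shows that the true slits contain the retained slits of the smaller model comb. This proves (11).

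Summing (10) from the starting point over $\mu\le|m|\le1/y_1$ gives

$$\mathbb P(A_1^c)\le C\epsilon\ln(1/y_1)+C\epsilon/(\mu\eta)+o(1).$$

The second term of (12) is bounded by Lemmas 3(a) and 4(a,c), with $h=C\epsilon$ and $y'=1/N$.

It follows that $\mathbb P(A_i)=e^{-i\Delta}+O(\Delta)+o(1)$. We have $\{\gamma(\mathsf E)<y_i\}\subset A_i$, and a path climbs back from $y_{i+1}$ to $y_i$ with probability $o(1)$. Letting $p\to\infty$ gives both assertions. ∎

### F. Distribution of the transfer matrix

We add a third assumption, stated in a fixed real unimodular basis.

**(H3)** On $J$, $K=1+2\epsilon\operatorname{diag}(1,-1)+o(\epsilon)$. Also $\zeta_n^\pm(E_0+i\eta)\to\pm i$ uniformly in $n$.

The processes $Z_n^\pm=\log(\mp i\zeta_n^\pm(z))$ are conformal martingales in the strip $|\operatorname{Im}Z|\le\pi/2$, started at $o(1)$. Between any two stopping times, their real and imaginary increments have equal mean squares. In particular, the real parts are bounded in $L^2$, uniformly in $n$. Write $Z_l^+=Z=R+iY$, and use a subscript $i$ for values at $T_i$. At a death, $|Y|=\pi/2$.

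**Lemma 6.** *Under (H1)–(H3), for real $u$ and integer $j$,*

$$\mathbb E\big[e^{iuR_T+ij\theta_l(\mathsf E)};\ \gamma(\mathsf E)=0\big]\to \mathbf 1_{j=0}\;e^{-t\Psi(u)} .$$

*Also, $Y_T\to0$ in probability on the event $\gamma(\mathsf E)=0$.*

*Proof.* **Step 1: surviving paths are near the axis.** We show that

$$\mathbb E[\,|Y_i|\,;A_i]\to0\qquad(1\le i\le p-1).\tag{13}$$

Choose $n$ with $F_n\asymp1/(\epsilon y_i)$. By Lemma 4(a) with $D=0$, the path dies between reaching $y_i$ and reaching $\epsilon^2y_i$ with probability $o(1)$. Hence $F_n(k(\mathsf E)-\tilde k)\to0$ in probability on $A_i$. Lemma 2 then gives $\theta_n(\mathsf E)-F_n\tilde k\to0$. Given $\mathcal F_i$, the variable $F_n\tilde k$ is Cauchy with width $F_ny_i\to\infty$. This has two consequences on $A_i$.

First, $\epsilon/|\sin\theta_n(\mathsf E)|\to0$ in probability. The eigenbasis of $K(\mathsf E)$ tends to the fixed basis, and $\operatorname{Re}Z_n^\pm$ is bounded in $L^2$. So Lemma 1 gives $\operatorname{Im}Z_n^\pm\to0$ at time $T$. By the martingale property, the same holds at $T_i$.

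Second, $\operatorname{Im}\Theta_n\to\infty$ in probability at $T_i$. Indeed, $\Theta_n(z)$ is a time-changed Brownian path confined to the upper half-plane. From a height below a fixed $H$, it would end within a horizontal distance $4H$ with conditional probability at least $\frac12$. This is incompatible with the spreading of $\theta_n(\mathsf E)$.

Thus, at $T_i$ and outside an event of arbitrarily small probability, the points $\zeta_n^\pm$ lie in compact subsets of their half-planes and the multiplier tends to zero. The image of the closed upper half-plane under $M_n^{-1}$ therefore shrinks to $\zeta_n^+$. This image contains $\zeta_l^+$, because $M_n$ is the rightmost factor of $M_l$. This proves (13).

**Step 2: local time.** Let $L$ be the local time of $Y$ at zero, normalized so that $|Y|-L$ is a martingale. By (13),

$$\mathbb E[L_{i+1}-L_i\mid\mathcal F_i]=\frac\pi2\,\mathbf 1_{A_i}\,\mathbb P(A_{i+1}^c\mid\mathcal F_i)+o(1)\quad\text{in }L^1.\tag{14}$$

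We also claim that, for every stopping time $\sigma$ between $T_i$ and $T_{i+1}$,

$$\mathbb E[L_{i+1}-L_\sigma]\le C\Delta\,\mathbb P(\sigma<T_{i+1})+o(1).\tag{15}$$

In a given gap, the energies of $J$ with $|x_l|>2$ form an interval. There $b_lc_l>0$ by Lemma 1, so the real fixed point $\zeta_l^+$ stays on one side of the axis of $K$. We call this side the sign of the slit. A death above height $y_{i+1}$ has $|x_l|=\cosh N\gamma>2$. Since $R_T$ is bounded in $L^2$, such a death has $Y_T=\pm\pi/2$ according to this sign, except with probability $o(1)$.

The height at time $\sigma$ exceeds $y_i/\epsilon$ with probability at most $\epsilon$ on $A_i$. Otherwise Lemma 4(a) applies with $y=y_i/\epsilon$. Let $\varsigma$ be the sign of the removed slit, chosen arbitrarily if it is undefined. Then

$$\mathbb E[L_{i+1}-L_\sigma]=\mathbb E\big[|Y_{i+1}|-|Y_\sigma|\big]\le\mathbb E\big[\,|Y_{i+1}|-\varsigma Y_{i+1}\,;\ \sigma<T_{i+1}\big].$$

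Surviving paths contribute $o(1)$ by (13), and so do deaths on the removed slit. Other deaths have conditional probability at most $C\Delta$, up to an error of mean $o(1)$. This proves (15).

**Step 3: the Lévy exponent.** Consider

$$G(Z)=e^{iuR}\,\frac{\sinh[u(\pi/2-|Y|)]}{\sinh(\pi u/2)},$$

understood as a limit when $u=0$. This function is Lipschitz, is harmonic off the axis, and vanishes on the boundary of the strip. The Itô–Tanaka formula [19] gives

$$\mathbb EG(Z_{i+1})-\mathbb EG(Z_i)=-u\coth\frac{\pi u}2\;\mathbb E\int_{T_i}^{T_{i+1}}e^{iuR}\,dL .$$

Let $\sigma$ be the first time after $T_i$ at which $|R-R_i|=\Delta^{1/3}$, capped at $T_{i+1}$. By (11) and (13),

$$\mathbb E|R_{i+1}-R_i|^2=\mathbb E|Y_{i+1}-Y_i|^2\le C\Delta+o(1).$$

Hence $\mathbb P(\sigma<T_{i+1})\le C\Delta^{1/3}+o(1)$. Replacing $R$ by $R_i$ in the integral therefore costs at most

$$|u|\,\Delta^{1/3}\,\mathbb E[L_{i+1}-L_i]+2\,\mathbb E[L_{i+1}-L_\sigma]=O(\Delta^{4/3})+o(1).$$

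Using (11), (13) and (14), we obtain

$$\mathbb EG(Z_{i+1})=[1-\Delta\Psi(u)]\,\mathbb EG(Z_i)+O(\Delta^{4/3})+o(1).$$

By (12) and (13), $\mathbb E|Z_1|^2\le C\Delta+o(1)$, so $\mathbb EG(Z_1)=1+O(\sqrt\Delta)+o(1)$. Iterating $p-2$ times gives

$$\mathbb E[e^{iuR_{p-1}};A_{p-1}]=e^{-t\Psi(u)}+O(\Delta^{1/3})+o(1).$$

**Step 4: the final phase.** If the path never dies, then $\theta_l(\mathsf E)=N\tilde k$. On $A_{p-1}$, for $j\ne0$,

$$\big|\mathbb E[e^{ijN\tilde k}\mid\mathcal F_{p-1}]\big|=e^{-|j|Ny_{p-1}}\to0 .$$

So the phase becomes uniform and independent of $\mathcal F_{p-1}$, and Lemma 1 gives $Y_T\to0$ on survival. Then (12) and (13) yield $\mathbb E|R_T-R_{p-1}|^2\le C\Delta+o(1)$. Letting $p\to\infty$ completes the proof. ∎

*Proof of Theorem 1.* Fix $E_0\in W$, put $\epsilon=\frac12\delta\sqrt{-\det\Xi(E_0)}$, and diagonalize $\Xi(E_0)$. In the limit, Lemma 1 shows that $M(E_0)$ has equal diagonal entries. A diagonal rescaling then makes it a rotation.

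Take $r=\sqrt\eta$, with $\eta\to0$ and $\eta\ge\sqrt\delta$. Then (H1) and the first part of (H3) hold. By Lemma 2, $k(J)$ shrinks to $\vartheta(E_0)$, while the feet with label $m$ tend to $\pi(m/\varphi+\mathbb Z)$. So (H2) holds for all but countably many $E_0$.

For fixed $\eta>0$, the inverse of $M(E+i\eta)$ maps a small disc about its attracting fixed point into the interior of that disc. For small $\delta$, so do $M_0^{-1}$, $M_1^{-1}$ and all their products. The same argument, with the matrices themselves, applies to the other fixed point. Hence $\zeta_n^\pm(E+i\eta)$ tend to the fixed points of $M(E+i\eta)$, uniformly in $n$ and in $E\in W$. The rest of (H3) follows if $\eta\to0$ slowly enough, at a rate independent of $E_0$.

On survival, $M_l(\mathsf E)$ is elliptic with fixed point $ie^{Z_T}$ and rotation number $\theta_l$, so Lemma 6 gives (6). On death, Lemma 5 gives $N\gamma\to\infty$ in probability, so $M_l\to\infty$. In that case Lemma 1 and the $L^2$ bound on $R_T$ show that $\|M_l\|/|x_l|$ is bounded in probability. In both cases $N(\Gamma-\gamma)$ is bounded in probability, so the second assertion of Lemma 5 also holds for $\Gamma$.

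Finally, integrate over $E_0\in W$ by dominated convergence. The convolution of $\mathbf 1_W$ with the Cauchy kernel tends to $\mathbf 1_W$ in $L^1$. This gives the limit law and (7). ∎

Equation (1) entered this proof only through (F1)–(F3) and the bound $\operatorname{Im}w\ge c\operatorname{Im}z$ on bounded sets. These also hold for Schrödinger and on-site tight-binding chains, whose combs lie in a quadrant or a half-strip. Theorem 1 therefore holds for them as well. For a chain with site energies $0$ and $V$, attached to leads of site energy zero, it gives $t=(2/\pi^2)|V|\ln N$ and $\rho=\sin^2U\sinh^2X_t$.

### G. Commuting cells

*Proof of Theorem 2.* Put $\Lambda=\ln N$ and $E=E_*+s/\Lambda$, and fix a large number $Q$. The range $|s|<1/Q$ contributes at most $2/Q$ to $\Lambda S_l(W)$.

Let $\mu$ be the least $|m|$ among the feet in the image under $k$ of the range $1/(2Q)\le|s|\le2Q$. We claim that $\mu\to\infty$. At $E_*$ both cells are rotations in a common basis. Hence $k(E_*)=k_*+O(N^{-2})$, where $k_*=\theta_1(E_*)/\varphi+\theta_0(E_*)/\varphi^2$. By (1), the angle gained across either cell has a positive derivative in $E$, uniformly in the initial direction. Thus $|k(E)-k(E_*)|\ge c|E-E_*|$, while $k(E)\to k_*$ by Lemma 2. A foot with a fixed label either stays away from $k_*$ or lies within $O(N^{-2})$ of it. In both cases it is eventually excluded, which proves the claim.

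Put $\mu'=\min(\mu,\Lambda)$. For $1/Q\le|s|\le Q$, the assumptions of Lemma 5 hold with

$$\epsilon=c_*|s|/\Lambda,\qquad \eta=\mu'^{-1/2}/\Lambda,\qquad r=\mu'^{-1/4}/\Lambda .$$

Integrating over the centre as before, this range contributes $\int_{1/Q\le|s|\le Q}e^{-4c_*|s|/\pi^2}ds+o(1)$.

It remains to bound the tails. Let $J=E_*\pm[d,2d]$ with $Q/\Lambda\le d\le d_0$, and put $h=c_*d/10$. Consider the slits with $N^{1/2}\le|m|\le N^{3/4}$ whose feet lie in $k(J)$, at least $N^{-1/2}$ from its ends. If $d_0$ is small and $l$ is large, Lemma 3(c) shows that each has height at least $h/|m|$.

Start $z$ at height $d$ above the midpoint of $J$, so that its exit density on $J$ is at least $c/d$. After $w(z)$ reaches height $N^{-1/2}$, it keeps a horizontal distance $N^{-1/4}$ from the ends of $k(J)$, except with probability $CN^{-1/4}/d$. Outside this event, a path that ends in a band within $J$ must avoid all model slits with the above labels.

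Fix a small $D$, and divide the descent from $N^{-1/2}$ to $N^{-3/4}$ into stages with $h\ln(y/y')=D$. By Lemma 4(b,c), in any two consecutive stages the path touches one of these slits with conditional probability at least $D$. It avoids them all with probability at most $Ce^{-h\Lambda/8}$. Therefore

$$S_l(J)\le Cd\,e^{-cd\Lambda}+CN^{-1/4}.$$

Summing over dyadic $d$, the tails contribute at most $Ce^{-cQ}+o(1)$ to $\Lambda S_l(W)$. Now let $Q\to\infty$ and use $\int_{-\infty}^\infty e^{-4c_*|s|/\pi^2}ds=\pi^2/(2c_*)$. ∎

## IV. InAs/GaSb FSL

We now specialize to the structure of Ref. [3]. Each cell is a GaSb barrier of width $b$ followed by an InAs well. The cell lengths are $a$ and $a'$, and the leads are InAs. With energies measured from the centre of the InAs gap $E_{gA}$, the wave number in the wells is $\kappa=\sqrt{E^2-E_{gA}^2/4}\,/\hbar v$.

Propagation over a distance $x$ in InAs is a matrix $P(x)$ with fixed point $o$ and rotation number $\kappa x$, and $M_0=P(a'-a)M_1$. Equation (9) then gives

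$$I=\rho_1\sin^2[\kappa(a'-a)],\tag{16}$$

where $\rho_1(E)$ is the resistance of a single barrier. Since $\rho_1>0$ below the barrier, Theorem 1 applies there with $\delta=|a'-a|$ and

$$t=\frac4{\pi^2}\,\kappa\sqrt{\rho_1}\;|a'-a|\ln N .\tag{17}$$

To find the resistance we must locate $o$. Up to sign, $\Xi=P'(0)-MP'(0)M^{-1}$. This generator is invariant under reflection in the perpendicular bisector of $o$ and $Mo$, so that bisector is its axis. The matrix $M$ turns the hyperbolic plane by $2\vartheta$ about its fixed point. The axis therefore passes through that point at an angle $\vartheta$ to the direction of $o$. If $d$ is the distance from the fixed point to $o$, then (3) gives $\rho_1=\sin^2\vartheta\sinh^2d$.

The fixed point of (6) is displaced by $X_t$ along the axis. Since $X_t$ is symmetric, the hyperbolic law of cosines gives, in distribution, a distance $d_t$ to $o$ with

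$$\cosh d_t=\cosh d\cosh X_t+\cos\vartheta\sinh d\sinh X_t .\tag{18}$$

If the cells are cut with the well first, the axis is turned by $M$, and $\cos\vartheta$ in (18) becomes $\cos3\vartheta$. In either case $\rho=\sin^2U\sinh^2d_t$. For our choice of cell, the limit resistance is infinite with probability $1-e^{-t}$, and otherwise

$$\rho=\sin^2U\,\big[(1+\rho_1)\cosh^2(X_t+\xi)-1\big],\qquad \sinh\xi=\cot\vartheta\,\sqrt{\frac{\rho_1}{1+\rho_1}} .\tag{19}$$

At $t=0$ this reduces to $\rho_1\sin^2U/\sin^2\vartheta$, the familiar result for a periodic superlattice.

Averaging $\tau$ over $U$ gives $1/\cosh d_t$. Using (5) and the Fourier transform of $\operatorname{sech}$, the locally energy-averaged transmission is

$$\bar\tau(t)=\frac1{\sqrt{1+\rho_1}}\int_0^\infty\frac{\cos(u\xi)}{\cosh(\pi u/2)}\exp\!\Big(-t\,\frac{\pi u}2\coth\frac{\pi u}2\Big)\,du .\tag{20}$$

Differentiating, and using $\int_0^\infty u\cos(ux)/\sinh(\pi u/2)\,du=\operatorname{sech}^2x$, we find

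$$\frac{d\bar\tau}{dt}=-\frac{\pi}{2\sqrt{1+\rho_1}}\;\mathbb E\big[\operatorname{sech}^2(X_t+\xi);\ \text{alive}\big]<0 .$$

In the scaling limit the FSL thus transmits strictly less, on average, than the periodic lattice in every part of the miniband. This establishes the trend observed in Ref. [3]. For large $t$, the expansion $\Psi(u)=1+\pi^2u^2/12+\dots$ gives $\bar\tau\sim e^{-t}\sqrt{3/[\pi t(1+\rho_1)]}$.

By (7), the local band fraction is $N^{-\beta}$ with $\beta=4\sqrt I/\pi^2$. For the parameters of Ref. [3] ($a=6.0$ nm, $a'=6.2$ nm, $b=4.0$ nm), the centre of the miniband lies near $0.69$ eV. There $\kappa\approx0.87\ \mathrm{nm}^{-1}$ and $\sqrt{\rho_1}\approx2.8$, so $\sqrt I\approx0.48$ and $\beta\approx0.2$, against the fitted value $0.3$. This modulation is not very small, and Theorem 1 provides no error bound at fixed $I$.

Theorem 2 needs no smallness of $a'-a$. Take any $E_*$ inside the miniband of period $a$, and choose $a'=a+\pi/\kappa(E_*)$, which is about $9.6$ nm for the values above. Then $M_0(E_*)=-M_1(E_*)$, and (16) gives $c_*=\sqrt{\rho_1}\,(a'-a)\,d\kappa/dE$. The total bandwidth is then asymptotically at least $\pi^2/(2c_*\ln N)$, so it obeys no power law. Small changes of the layer widths merely shift $E_*$, and the effect occurs for an open set of superlattices.

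## V. Summary

We have solved the weak-modulation scaling limit of two-band Fibonacci superlattices. Conservation of the commutator confines the fixed point of the transfer matrix to a geodesic. Successive generations of gaps move it along that geodesic as a killed Lévy process, whose time is $t=(4/\pi^2)\sqrt I\ln N$. This single process determines the bandwidth, the Lyapunov coefficient and the full distribution of the Landauer resistance, for two-band and one-band models alike. At fixed modulation, an energy at which the cells commute replaces the power law for the bandwidth by the logarithmic law (8). The results concern complete Fibonacci approximants. Samples cut at arbitrary positions, and the rate of convergence in Theorem 1, are not treated here.

## References

[1] M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983); S. Ostlund, R. Pandit, D. Rand, H. J. Schellnhuber, and E. D. Siggia, *ibid.* **50**, 1873 (1983).

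[2] R. Merlin, K. Bajema, R. Clarke, F.-Y. Juang, and P. K. Bhattacharya, Phys. Rev. Lett. **55**, 1768 (1985).

[3] F. Domínguez-Adame, E. Maciá, B. Méndez, C. L. Roy, and A. Khan, arXiv:cond-mat/9503148 (1995).

[4] A. Sütő, J. Stat. Phys. **56**, 525 (1989).

[5] D. Damanik, A. Gorodetski, and W. Yessen, Invent. Math. **206**, 629 (2016).

[6] D. Damanik and A. Gorodetski, Commun. Math. Phys. **305**, 221 (2011).

[7] D. Damanik, J. Fillman, and A. Gorodetski, Ann. Henri Poincaré **15**, 1123 (2014); J. Fillman and M. Mei, *ibid.* **19**, 237 (2018).

[8] M. Baake, D. Joseph, and P. Kramer, Phys. Lett. A **168**, 199 (1992).

[9] D. Damanik, M. Embree, J. Fillman, A. Gorodetski, and M. Mei, arXiv:2603.24462 (2026).

[10] B. Sutherland and M. Kohmoto, Phys. Rev. B **36**, 5877 (1987).

[11] B. Iochum and D. Testard, J. Stat. Phys. **65**, 715 (1991).

[12] N. Macé, A. Jagannathan, P. Kalugin, R. Mosseri, and F. Piéchon, Phys. Rev. B **96**, 045138 (2017).

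[13] C. Sire and R. Mosseri, J. Phys. France **50**, 3447 (1989); A. Rüdinger and F. Piéchon, J. Phys. A **31**, 155 (1998).

[14] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[15] F. Spitzer, Trans. Amer. Math. Soc. **87**, 187 (1958).

[16] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975); A. Eremenko and P. Yuditskii, Contemp. Math. **578**, 99 (2012).

[17] P. A. Kalugin, A. Yu. Kitaev, and L. S. Levitov, Sov. Phys. JETP **64**, 410 (1986).

[18] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Chap. 2.

[19] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chaps. V and VI.
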